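\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\wrel}[1]{\mathrel{#1}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\Con}{{\mathrm{Con}}}
\newcommand{\Cg}{{\mathrm{Cg}}}
\newcommand{\Pol}{{\mathrm{Pol}}}
\newcommand{\oo}{{\mathbf{o}}}
\newcommand{\ww}{{\mathbf{w}}}
\newcommand{\Fam}{{\mathcal{F}}}
\newcommand{\Var}{{\mathcal{V}}}

\begin{document}

\title[Supernilpotence in locally finite varieties]
{Are supernilpotent algebras in locally finite varieties nilpotent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
They are. If $k\geq 2$ and a $k$-supernilpotent algebra has finitely many
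$k$-ary term operations, then all algebras in the variety it generates are left
and right nilpotent, with a common bound on the class. The arity $k$ cannot be
lowered. For congruences the answer is yes when the index is finite, and no in
general.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Supernilpotence was defined by Aichinger and Mudrinski \cite{AM} as the
vanishing of one of the higher commutators of Bulatov \cite{bulatov}. In spite
of the terminology, the implication
\begin{equation}\label{question}
\textrm{supernilpotent}\quad\Longrightarrow\quad\textrm{nilpotent}
\end{equation}
needs a hypothesis. Kearnes and Szendrei \cite{KS} proved it for congruences of
finite algebras, while Moore and Moorhead \cite{MM} constructed infinite
supernilpotent algebras that are not even solvable.

Here we prove (\ref{question}) for all algebras, finite or infinite, in locally
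finite varieties. Much less than local finiteness is required, and the
conclusion extends from the algebra to its variety:

\begin{quote}\itshape
Let $k\geq 2$. If $\m A$ is $k$-supernilpotent and has finitely many $k$-ary
term operations, then every member of $\Var(\m A)$ is left and right nilpotent.
The class is bounded in terms of $k$ and the number of binary term operations
of $\m A$.
\end{quote}

\noindent
This follows from the case $m=1$ of Theorem~\ref{main}, which concerns a
$k$-supernilpotent congruence with $m$ classes on an algebra with finitely many
$(m+k-1)$-ary term operations. For a finite algebra these finiteness conditions
are automatic, so the result of Kearnes and Szendrei is included. We also deduce
(\ref{question}) for congruences with classes of bounded finite size, on
arbitrary algebras (Theorem~\ref{bounded}).

The hypotheses of Theorem~\ref{main} are sharp in several respects. For all
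$k\geq 2$ and $m\geq 1$ it fails if $m+k-1$ is replaced by $m+k-2$.
Implication~(\ref{question}) fails for congruences of infinite index, even in a
finitely generated variety. It also fails for locally finite \emph{algebras},
and the nilpotence class of a finite $k$-supernilpotent algebra has no bound in
terms of $k$ alone, already for $k=2$.

We now review the earlier work. Implication~(\ref{question}) is known for
Mal'cev algebras \cite{AM}, in congruence modular varieties \cite{wires}, for
Taylor algebras \cite{moorhead}, for semigroups with a completely simple ideal
\cite{mayr}, and for algebras with zero \cite{DM}. Each of these results assumes
operations of some special kind. For finite algebras, Kearnes \cite{sym} showed
that homomorphic images of abelian algebras are left and right nilpotent, and
Kearnes and Kiss \cite{KK} treated algebras of bounded essential arity. The
closest result to ours is \cite[Theorem~2.7]{KS}. It shows that a supernilpotent
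congruence $\beta$ of a finite algebra satisfies $C(\beta,\theta;\delta)$ and
$C(\theta,\beta;\delta)$ for every covering $\delta\prec\theta$. The bound on
the class obtained in this way is the height of the congruence lattice. It grows
with the algebra, so it gives no conclusion for infinite algebras, not even for
those in the variety generated by a finite abelian algebra. Moreover,
supernilpotence enters the proof in \cite{KS} only through the absence of
higher dimensional snags, and in a locally finite variety this does not imply
nilpotence (Example~\ref{nosnags}).

Our proof keeps the twin groups of \cite{KS}, but it replaces coverings by
arbitrary intervals of the congruence lattice. We first show that twins of an
idempotent polynomial can be inverted on its range, uniformly in their
parameters. From this we derive that a product of $2k$ such twins factors
through the idempotent. These facts let us cut any interval into a bounded
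number of pieces, each of which is either central or is collapsed by more
idempotents than the interval we started with. The proof, in
Section~\ref{positive}, is self-contained. Section~\ref{limits} contains the
examples.

\section{Supernilpotence in Locally Finite Varieties}\label{positive}

We begin with the definitions. Tuples are related coordinatewise. For
$\alpha,\beta,\delta\in\Con(\m A)$, the relation $C(\alpha,\beta;\delta)$ holds
if
\[
p(\wec a,\wec c)\wrel{\delta}p(\wec a,\wec c')\quad\textrm{implies}\quad
p(\wec a',\wec c)\wrel{\delta}p(\wec a',\wec c')
\]
for all polynomials $p$ and all $\wec a\wrel{\alpha}\wec a'$,
$\wec c\wrel{\beta}\wec c'$. The least such $\delta$ is $[\alpha,\beta]$. We
call $\beta$ {\bf left nilpotent of class at most $\ell$} if $\ell$ applications
of $\theta\mapsto[\beta,\theta]$ take $\beta$ to $0$. {\bf Right nilpotence} is
defined in the same way with $\theta\mapsto[\theta,\beta]$.

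A chain of congruences $\delta=\theta_0\leq\cdots\leq\theta_\ell=\theta$ is a
{\bf $\beta$-central chain} of length $\ell$ from $\delta$ to $\theta$ if
\[
C(\beta,\theta_{i+1};\theta_i)\quad\textrm{and}\quad
C(\theta_{i+1},\beta;\theta_i)\qquad\textrm{for all $i<\ell$.}
\]
Such a chain from $\delta$ to $\beta$ shows that $\beta/\delta$ is left and
right nilpotent of class at most $\ell$. Our task is to construct
$\beta$-central chains of bounded length.

\bigskip

An {\bf $n$-dimensional $\beta$-matrix} is a function $F\colon\{0,1\}^n\to A$ of
the form
\[
F(\sigma_1,\ldots,\sigma_n)=p(\wec a_{1,\sigma_1},\ldots,\wec a_{n,\sigma_n}),
\]
where $p$ is a polynomial and $\wec a_{i,0}\wrel{\beta}\wec a_{i,1}$ for each
$i$. Thus it arises from a polynomial by making $n$ independent choices, each
between two $\beta$-related tuples. By an {\bf edge} of $F$ we always mean an
edge in the last direction, that is, a pair $(F(\sigma,0),F(\sigma,1))$ indexed
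by $\sigma\in\{0,1\}^{n-1}$. The congruence $\beta$ is
{\bf $k$-supernilpotent} if
\begin{equation}\label{S}
\textrm{no $(k+1)$-dimensional $\beta$-matrix has exactly one nonconstant edge.}
\end{equation}
Since the two tuples in any choice may be interchanged, this is the usual
condition $[\beta,\ldots,\beta]=0$ with $k+1$ arguments. Restricting to a face
shows that (\ref{S}) then holds in all higher dimensions as well. In particular,
abelian congruences are $2$-supernilpotent. An algebra is $k$-supernilpotent, or
nilpotent, if its largest congruence is.

Following \cite{KS}, we say that a matrix witnesses a {\bf snag} if all its
entries but one are equal and the remaining entry is different. By (\ref{S}), a
$k$-supernilpotent congruence has no snags of dimension greater than $k$.

Unary polynomials are {\bf $\beta$-twins} if they have the form $t(x,\wec a)$
and $t(x,\wec a')$ for a term $t$ and tuples $\wec a\wrel{\beta}\wec a'$. This
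relation is reflexive, symmetric, and compatible with composition. We write
composition as juxtaposition, from right to left.

\bigskip

The following assumptions are in force through Theorem~\ref{main}:
\begin{itemize}
\item $k\geq 2$ and $\beta\in\Con(\m A)$ is $k$-supernilpotent,
\item $\beta$ has finitely many classes $A_1,\ldots,A_m$, and
\item $\m A$ has finitely many $d$-ary term operations, where $d=m+k-1$.
\end{itemize}
Call a subalgebra {\bf small} if it is generated by at most $d$ elements. The
small subalgebras have bounded finite size, so we can fix $N\geq 1$ that is
divisible by $|B|!$ for every small subalgebra $\m B$.

Let $T$ be the set of term operations $t(x,y_1,\ldots,y_m)$ of $\m A$. It is a
monoid under composition in the variable $x$, and it is finite because
$m+1\leq d$. A {\bf transversal} is a tuple $\oo\in A_1\times\cdots\times A_m$.
For $t\in T$ put $t_\oo(x)=t(x,\oo)$. Then $t\mapsto t_\oo$ is a monoid
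homomorphism $T\to\Pol_1(\m A)$. For $a\in A$ we write $a^\oo$ for the entry of
$\oo$ that is $\beta$-related to $a$, and we use the same notation for tuples.

\begin{df}
Let $e\in T$ be idempotent, and let $W$ be a product of finitely many
$\beta$-classes. An {\bf $e$-family} on $W$ is a system of maps
$h_{\oo,\ww}(x)=h(x,\oo,\ww)$, given by a single term $h$ and indexed by all
transversals $\oo$ and all $\ww\in W$, such that
\[
h_{\oo,\ww}=e_\oo h_{\oo,\ww}e_\oo\qquad\textrm{and}\qquad
h_{\oo,\ww^\oo}=e_\oo.
\]
The $e$-families on $W$ form a monoid $\Fam(e,W)$ under composition at each
index. Its identity element is the family with members $e_\oo$, which we also
denote by $e$.
\end{df}

\begin{lm}\label{injective}
If $h\in\Fam(e,W)$, then
\begin{enumerate}
\item each $h_{\oo,\ww}$ is injective on $e_\oo(A)$, and
\item $h_{\oo,\ww}^N(x)=e_\oo(x)$ whenever $x,\oo,\ww$ lie in a common small
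subalgebra.
\end{enumerate}
\end{lm}

\begin{proof}
Put $f_0=e_\oo$, $f_1=h_{\oo,\ww}$ and $U=e_\oo(A)$. The maps $f_0$ and $f_1$
are $\beta$-twins. Suppose that $u_0,u_1\in U$ and $f_1(u_0)=f_1(u_1)$. Since
$u_i=f_0(u_i)\wrel{\beta}f_1(u_i)$, we have $u_0\wrel{\beta}u_1$. Hence
\[
F(\sigma,\tau)=f_{\sigma_1}\cdots f_{\sigma_k}(u_\tau)
\]
is a $\beta$-matrix. Its edges with $\sigma\neq(0,\ldots,0)$ are constant, so
(\ref{S}) gives $u_0=u_1$.

If $\m B$ is a small subalgebra containing $x,\oo,\ww$, then by (1) the map
$f_1$ permutes the finite set $U\cap B$. This set contains $e_\oo(x)$, so
$f_1^N(x)=f_1^Ne_\oo(x)=e_\oo(x)$.
\end{proof}

The next lemma is where the exact value of $d$ matters. We cannot expect to
invert a family by taking a power of it. Instead we interchange one of its
parameters with an entry of the transversal, which is the reason for letting the
transversal vary.

\begin{lm}\label{group}
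$\Fam(e,W)$ is a group.
\end{lm}

\begin{proof}
It suffices to show that every element has a left inverse. We use induction on
the number $n$ of factors of $W$. For $n=0$ the monoid is trivial, so let
$n\geq 1$.

Let $h^{(i)}$ be the family obtained from $h$ by replacing $w_i$ with
$w_i^\oo$. The maps $h\mapsto h^{(i)}$ are commuting idempotent endomorphisms of
$\Fam(e,W)$. Each $h^{(i)}$ is invertible by the induction hypothesis, since it
does not depend on $w_i$. Call $h$ \emph{reduced} if $h^{(i)}=e$ for all $i$.
Replacing $h$ by $(h^{(i)})^{-1}h$ achieves $h^{(i)}=e$, and preserves each
equation $h^{(j)}=e$ that held before. Doing this for $i=1,\ldots,n$ produces a
reduced left multiple of $h$, which we call the \emph{reduction} of $h$.

Call $h$ \emph{good} if it is reduced and $h_{\oo,\ww}(x)=e_\oo(x)$ whenever
$x,\oo,\ww$ lie in a common small subalgebra. By Lemma~\ref{injective} the $N$th
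power of a reduced family is good. So every family has a good left multiple, and
we may assume that $h$ is good.

If $n\leq k-2$, then $x,\oo,\ww$ have at most $d$ entries in total, so $h=e$. If
$n\geq k+1$, then fix $x,\oo,\ww$ and form the matrix of values
$h_{\oo,\ww'}(x)$ with $w_i'\in\{w_i^\oo,w_i\}$. As $h$ is reduced, all entries
except possibly $h_{\oo,\ww}(x)$ equal $e_\oo(x)$. There are no snags of
dimension $n$, so again $h=e$.

There remain the cases $n=k-1$ and $n=k$. We may assume that the first factor of
$W$ is $A_1$. Fix $\oo$ and $\ww$, and put $a=o_1$, $b=w_1$ and
$\wec c=(w_2,\ldots,w_n)$. For $u,v\in A_1$ abbreviate
\[
e[u]=e_{(u,o_2,\ldots,o_m)},\qquad
h[u,v,\wec c]=h_{(u,o_2,\ldots,o_m),(v,\wec c)}.
\]
Since $h$ is reduced, $h[u,u,\wec c]=e[u]$. We claim that
\begin{equation}\label{swap}
h[b,a,\wec c]\,h[a,b,\wec c](x)=e[b]\,e[a](x)
\end{equation}
holds for all $x\in A$ if $n=k-1$, and for all entries $x$ of $\oo$ if $n=k$.

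To see this, form a matrix from the expression
\[
h[u,v,\wec c']\,h[a,v',\wec c'](x')
\]
by choosing $u\in\{a,b\}$, choosing $c_i'\in\{c_i^\oo,c_i\}$ for each entry of
$\wec c$, choosing $x'\in\{x^\oo,x\}$, and lastly choosing
$(v,v')\in\{(b,a),(a,b)\}$. When $n=k$ we have $x^\oo=x$, and we omit the choice
of $x'$. In both cases $(\wec c',x')$ is determined by $k-1$ choices, and the
matrix has dimension $k+1$. Its edges are the pairs
\[
\bigl(h[u,b,\wec c']\,e[a](x'),\;\;
h[u,a,\wec c']\,h[a,b,\wec c'](x')\bigr).
\]
If $u=a$, then both entries equal $h[a,b,\wec c'](x')$. If $u=b$, then the first
entry is $e[b]e[a](x')$. Suppose that $u=b$ and that the first alternative was
taken in at least one of the $k-1$ choices for $(\wec c',x')$. Then
$\oo,b,\wec c',x'$ involve at most $m+1+(k-2)=d$ elements, so they generate a
small subalgebra. On this subalgebra $h[a,b,\wec c']$ agrees with $e[a]$ and
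$h[b,a,\wec c']$ agrees with $e[b]$, because $h$ is good. Thus the edge is
constant. Only one edge is left, and (\ref{S}) shows that it is constant too.
This proves (\ref{swap}).

Letting $\oo$ and $\ww$ vary again, define $e$-families $h^*$ and $\rho$ by
\[
h^*_{\oo,\ww}=e[a]\,h[b,a,\wec c]\,e[a],\qquad
\rho_{\oo,\ww}=e[a]\,e[b]\,e[a].
\]
Apply $e[a]$ to (\ref{swap}). If $n=k-1$ we obtain $h^*h=\rho$. If $n=k$ we
obtain that $(h^*h)_{\oo,\ww}$ and $\rho_{\oo,\ww}$ agree on the entries of
$\oo$.

The family $\rho$ is invertible. For $n\geq 2$ this holds because
$\rho=\rho^{(2)}$. If $n=1$, then $k=2$ and $n=k-1$. In this case $\rho$ is
reduced, so the preceding paragraph applies to the good family $\rho^N$. Since
\[
e[a]\bigl(e[b]e[a]e[b]\bigr)^Ne[a]=\bigl(e[a]e[b]e[a]\bigr)^{N+1},
\]
we have $(\rho^N)^*=\rho^{N+1}$, and therefore $\rho^{2N+1}=\rho$.
Lemma~\ref{injective}(1) now gives $\rho^{2N}=e$.

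If $n=k-1$, then $\rho^{-1}h^*$ is a left inverse of $h$. Suppose that $n=k$.
Consider the families $g$ for which $g_{\oo,\ww}$ fixes $e_\oo(o_j)$ for all
$\oo,\ww,j$. They include $\rho^{-1}h^*h$, and they are closed under products,
under existing inverses, and under the maps $g\mapsto g^{(i)}$. Hence the
reduction $g$ of $\rho^{-1}h^*h$ is one of them. Form the $(k+1)$-dimensional
matrix of values $g_{\oo,\ww'}(x')$, choosing first $x'\in\{x^\oo,x\}$ and then
$w_i'\in\{w_i^\oo,w_i\}$ for $i=1,\ldots,k$. Every entry except possibly
$g_{\oo,\ww}(x)$ equals $e_\oo(x')$. By (\ref{S}), $g_{\oo,\ww}(x)=e_\oo(x)$ as
well. Thus $g=e$, and $g$ is a left multiple of $h$.
\end{proof}

From now on we fix one transversal $\oo$ and write $\bar t$ for $t_\oo$. For an
idempotent $e\in T$ let
\[
U_e=\bar e(A),\qquad S_e=\bar e\,\Pol_1(\m A)\,\bar e.
\]
Then $S_e$ is a monoid with identity $\bar e$, and it acts on $U_e$. Let $G_e$
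be the set of those units of $S_e$ that are $\beta$-twins of $\bar e$.

Let $t(x,z_1,\ldots,z_n)$ be a term, and let
$W=A_{j_1}\times\cdots\times A_{j_n}$. The element
$s=t(x,y_{j_1},\ldots,y_{j_n})$ of $T$ is the {\bf shadow} of $t$ on $W$. We
also call $s$ a shadow of each polynomial $t_\ww(x)=t(x,\ww)$ with $\ww\in W$. A
polynomial may have several shadows. The following facts are immediate.
\begin{itemize}
\item Every unary polynomial has a shadow, and $\beta$-twins have a common one.
\item If $s,s'$ are shadows of $f,f'$, then $ss'$ is a shadow of $ff'$.
\item $s$ is a shadow of $\bar s$, and every polynomial with shadow $s$ is a
$\beta$-twin of $\bar s$, because $t_{\ww^\oo}=\bar s$.
\end{itemize}
If $s$ is a shadow of $f\in S_e$, then so is $ese$. Call $f\in S_e$
{\bf singular} if it has a shadow that is a nonunit of the monoid $eTe$. The
nonunits of a finite monoid form a (possibly empty) ideal, so the singular maps
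form an ideal of $S_e$.

\begin{lm}\label{units}
If $e\in T$ is idempotent, then the following hold.
\begin{enumerate}
\item Suppose that a term $t$ has shadow $s$ on $W$, and that $ese$ is a unit of
$eTe$. Then there is a polynomial $t'(x,\wec z)$ such that, for every
$\ww\in W$, the map $t'_\ww$ is the inverse of $\bar e\,t_\ww\bar e$ in $S_e$.
\item If $f,f'\in S_e$ are $\beta$-twins, then both are singular, or both are
units and $f'f^{-1}\in G_e$. In particular, every element of $S_e$ is singular
or a unit.
\item $G_e$ is a normal subgroup of the group of units of $S_e$, and it is
nilpotent of class at most $k$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), choose $l\geq 1$ with $(ese)^l=e$. The maps
$(e_{\oo'}t_\ww e_{\oo'})^l$, where $\oo'$ ranges over all transversals, form an
$e$-family. By Lemma~\ref{group} it has an inverse $h$, and we take
$t'_\ww=h_{\oo,\ww}(\bar e\,t_\ww\bar e)^{l-1}$.

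In (2), the maps $f$ and $f'$ have a common shadow in $eTe$. If it is a nonunit,
then both are singular. Otherwise both are units by (1), and $f'f^{-1}$ is a
$\beta$-twin of $ff^{-1}=\bar e$.

The first assertion of (3) follows from the compatibility of the twin relation
with composition. For the second we use the argument of \cite[Lemma~2.2]{KS}. If
$g_1,\ldots,g_{k+1}\in G_e$ and $x\in A$, then the iterated group commutators
$[g_1^{\sigma_1},\ldots,g_{k+1}^{\sigma_{k+1}}](x)$ form a $\beta$-matrix, since
each $g_i^{\pm1}$ is a $\beta$-twin of $g_i^0=\bar e$. The entries with some
$\sigma_i=0$ equal $\bar e(x)$, and hence so does the remaining entry.
\end{proof}

We say that a unary polynomial $f$ {\bf collapses $\theta$ into $\delta$} if
$f(\theta)\subseteq\delta$. The next lemma transfers this property from an
idempotent to short products of its twins. Unlike Lemma~\ref{units}(3), it is
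proved with matrices whose constant edges may have many different values.

\begin{lm}\label{factor}
If
\begin{itemize}
\item $e\in T$ is idempotent, and
\item each of $f_1,\ldots,f_{2k}\in\Pol_1(\m A)$ has shadow $e$,
\end{itemize}
then $f_1\cdots f_{2k}=f_1\cdots f_{2k}\,\bar e\,\pi$ for some
$\pi\in\Pol_1(\m A)$. Consequently, if $\bar e$ collapses a congruence $\theta$
into a congruence $\delta$, then so does $f_1\cdots f_{2k}$.
\end{lm}

\begin{proof}
The polynomials with shadow $e$ form a semigroup $P$ that contains $\bar e$. For
$g\in P$ the map $\bar eg\bar e$ is a unit of $S_e$ by Lemma~\ref{units}(1), so
we may define $\pi_g=(\bar eg\bar e)^{-1}\bar eg$. Direct calculation gives
\begin{equation}\label{pi}
\bar e\pi_g=\pi_g,\qquad \bar eg\pi_g=\bar eg,\qquad
\pi_{g'\bar eg}=\pi_g\qquad(g,g'\in P).
\end{equation}
Put $f=f_1\cdots f_k$ and $h=f_{k+1}\cdots f_{2k}$. For $\sigma\in\{0,1\}^k$,
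let $f_\sigma$ and $h_\sigma$ be obtained from these products by replacing the
$i$th factor with $\bar e$ whenever $\sigma_i=0$. Put $\pi=\pi_{\bar eh}$.

Let $g\in P$ and $x\in A$, and put $g_0=\bar e$, $g_1=g$. All the maps
$g_\tau h_\sigma$ come from a single term with shadow $e$ by $k+1$ independent
choices of $\beta$-related parameters. Lemma~\ref{units}(1) supplies the
required inverses by means of a single polynomial in the same parameters.
Therefore
\[
F(\sigma,\tau)=\pi_{g_\tau h_\sigma}(x)
\]
is a $\beta$-matrix. If some $\sigma_i=0$, then $h_\sigma$ has a factor
$\bar e$, and the third equation in (\ref{pi}) shows that $F(\sigma,\tau)$ does
not depend on $\tau$. By (\ref{S}) the remaining edge is constant. Thus
$\pi_{gh}=\pi$, and the second equation in (\ref{pi}) yields
\begin{equation}\label{kernel}
\bar egh\pi=\bar egh\qquad\textrm{for all $g\in P$.}
\end{equation}

Now put $x_0=h(x)$ and $x_1=h\pi(x)$. Both $h$ and $\bar eh$ are $\beta$-twins
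of $\bar e$, so they agree modulo $\beta$. Using (\ref{kernel}) with $g=\bar e$
we get $x_0\wrel{\beta}\bar eh(x)=\bar eh\pi(x)\wrel{\beta}x_1$. Hence
$(\sigma,\tau)\mapsto f_\sigma(x_\tau)$ is a $\beta$-matrix. If some
$\sigma_i=0$, then $f_\sigma=g'\bar eg$ for some $g,g'\in P$, and (\ref{kernel})
shows that the edge at $\sigma$ is constant. By (\ref{S}), $f(x_0)=f(x_1)$.
Since $x$ was arbitrary, $fh=fh\pi=fh\bar e\pi$.
\end{proof}

Condition (b) in the following definition is modeled on the $\beta$-regular
quotients of Kearnes \cite[Definition~4.12]{sym}.

\begin{df}
Let $\alpha\leq\alpha'$ be $S_e$-invariant equivalence relations on $U_e$. The
pair $(\alpha,\alpha')$ is {\bf regular} if
\begin{enumerate}
\item[(a)] every singular element of $S_e$ maps $\alpha'$ into $\alpha$, and
\item[(b)] whenever $u\wrel{\alpha'}v$, $g\in G_e$ and $g(u)\wrel{\alpha}u$, we
have $g(v)\wrel{\alpha}v$.
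\end{enumerate}
\end{df}

Fix an integer $q\geq|T|$. Let $R=R(k,q)$ be the least number such that every
coloring of the $2$-element subsets of an $R$-element set with $q$ colors has a
homogeneous subset of size $2k+1$. Put $L=(k+1)(R-1)+1$.

\begin{lm}\label{local}
If
\begin{itemize}
\item $\delta\leq\theta$ in $\Con(\m A)$,
\item $e\in T$ is idempotent, and
\item $\bar\varepsilon$ collapses $\theta$ into $\delta$ for every idempotent
$\varepsilon\neq e$ of $eTe$,
\end{itemize}
then there is a chain
$\delta|_{U_e}=\alpha_0\leq\cdots\leq\alpha_{L-1}=\theta|_{U_e}$ of
$S_e$-invariant equivalence relations in which all consecutive pairs are
regular.
\end{lm}

\begin{proof}
We first show that every product $f_1\cdots f_{R-1}$ of singular maps collapses
$\theta$ into $\delta$. Let $s_i$ be a shadow of $f_i$ that is a nonunit of
$eTe$. For $0\leq i<j\leq R-1$, color $\{i,j\}$ with $s_{i+1}\cdots s_j$, and
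take a homogeneous set of size $2k+1$. Its color $\varepsilon$ is idempotent and
is a nonunit of $eTe$, so $\varepsilon\neq e$. The product contains $2k$
consecutive blocks with shadow $\varepsilon$, so Lemma~\ref{factor} applies.

Let $\kappa_j$ consist of the pairs in $\theta|_{U_e}$ that are mapped into
$\delta$ by every product of $j$ singular maps. Then
\[
\delta|_{U_e}=\kappa_0\leq\kappa_1\leq\cdots\leq\kappa_{R-1}=\theta|_{U_e}.
\]
These equivalence relations are $S_e$-invariant, because the singular maps form
an ideal, and every singular map sends $\kappa_{j+1}$ into $\kappa_j$. It
remains to divide the interval from $\kappa=\kappa_j$ to $\kappa'=\kappa_{j+1}$
into $k+1$ regular pairs.

Let $\{\bar e\}=Z_0\leq\cdots\leq Z_k=G_e$ be the upper central series of $G_e$.
By Lemma~\ref{units}(3), its members are normal in the group of units of $S_e$.
Define $\mu_{k+1}=\kappa'$ and
\[
\mu_i=\{(u,v)\in\kappa' : z(u)\wrel{\kappa}v\textrm{ for some }z\in Z_i\}
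\qquad(0\leq i\leq k).
\]
These are equivalence relations, and
$\kappa=\mu_0\leq\cdots\leq\mu_{k+1}=\kappa'$. Each is preserved by the units
of $S_e$ and is mapped into $\kappa$ by the singular maps. So each is
$S_e$-invariant, and every pair $(\mu_i,\mu_{i+1})$ satisfies (a).

For (b), suppose that $u\wrel{\mu_{i+1}}v$, $g\in G_e$ and $u\wrel{\mu_i}g(u)$.
Then $v\wrel{\kappa'}u\wrel{\kappa'}g(u)\wrel{\kappa'}g(v)$. If $i=k$, this
already shows that $v\wrel{\mu_k}g(v)$. If $i<k$, choose $z\in Z_{i+1}$ and
$y\in Z_i$ with $z(u)\wrel{\kappa}v$ and $y(u)\wrel{\kappa}g(u)$. Then
\[
g(v)\wrel{\kappa}gz(u)=(gzg^{-1})g(u)\wrel{\kappa}gzg^{-1}y(u)
\wrel{\kappa}gzg^{-1}yz^{-1}(v).
\]
The element $gzg^{-1}yz^{-1}=(gzg^{-1}z^{-1})(zyz^{-1})$ lies in $Z_i$. Hence
$v\wrel{\mu_i}g(v)$.
\end{proof}

We return from $U_e$ to $\m A$ by a standard construction (compare
\cite[Chapter~2]{HM}). Fix $\delta\leq\theta$. If $\alpha$ is an $S_e$-invariant
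equivalence relation with $\delta|_{U_e}\leq\alpha\leq\theta|_{U_e}$, put
\[
\widehat\alpha=\{(x,y)\in\theta : \bar ef(x)\wrel{\alpha}\bar ef(y)
\textrm{ for all }f\in\Pol_1(\m A)\}.
\]
This is an equivalence relation preserved by all unary polynomials, hence a
congruence. It lies between $\delta$ and $\theta$, and its restriction to $U_e$
is $\alpha$. The map $\alpha\mapsto\widehat\alpha$ preserves order and sends
$\theta|_{U_e}$ to $\theta$. The next lemma is a counterpart, for large
intervals, of the fact that regular quotients are coherent
\cite[Lemma~4.13]{sym}.

\begin{lm}\label{lift}
If
\begin{itemize}
\item $(\alpha,\alpha')$ is a regular pair on $U_e$,
\item $\delta|_{U_e}\leq\alpha\leq\alpha'\leq\theta|_{U_e}$, and
\item $\lambda=\widehat\alpha\vee\Cg^{\m A}(\alpha')$,
\end{itemize}
then $\lambda\leq\widehat{\alpha'}$, $\lambda|_{U_e}=\alpha'$, and both
$C(\beta,\lambda;\widehat\alpha)$ and $C(\lambda,\beta;\widehat\alpha)$ hold.
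\end{lm}

\begin{proof}
The congruence $\widehat{\alpha'}$ contains $\widehat\alpha$ and $\alpha'$,
which gives the first two assertions.

Let $t$ be a polynomial, and let $\wec a\wrel{\beta}\wec a'$ and
$\wec c\wrel{\lambda}\wec c'$. There is a sequence
$\wec c=\wec c_0,\ldots,\wec c_n=\wec c'$ in which each step changes one
coordinate, either along a pair in $\widehat\alpha$, or along a pair
$(r(u),r(v))$ with $r\in\Pol_1(\m A)$ and $u\wrel{\alpha'}v$. Fix
$f\in\Pol_1(\m A)$ and put
\[
p_j=\bar ef(t(\wec a,\wec c_j)),\qquad p'_j=\bar ef(t(\wec a',\wec c_j)).
\]
All $p_j$ lie in one class of $\lambda|_{U_e}=\alpha'$. For each $j\geq1$, one
of the following holds:
\begin{enumerate}
\item[(i)] $p_{j-1}\wrel{\alpha}p_j$ and $p'_{j-1}\wrel{\alpha}p'_j$;
\item[(ii)] $p'_{j-1}=g_j(p_{j-1})$ and $p'_j=g_j(p_j)$ for some $g_j\in G_e$.
\end{enumerate}
Indeed, a step along a pair in $\widehat\alpha$ satisfies (i). For a step of the
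other kind, substitute $r\bar e(x)$ into the coordinate that changes. This
produces $\beta$-twins $h,h'\in S_e$ with $(p_{j-1},p_j)=(h(u),h(v))$ and
$(p'_{j-1},p'_j)=(h'(u),h'(v))$. If both are singular, then (a) gives (i).
Otherwise Lemma~\ref{units}(2) gives (ii), with $g_j=h'h^{-1}$.

We claim that
\begin{equation}\label{two}
p_0\wrel{\alpha}p_n\;\Longrightarrow\;p'_0\wrel{\alpha}p'_n,
\qquad\quad
p_0\wrel{\alpha}p'_0\;\Longrightarrow\;p_n\wrel{\alpha}p'_n.
\end{equation}
This is clear if every step satisfies (i). Otherwise take a step that satisfies
(ii), and call its group element $g$. The relation $p'_j\wrel{\alpha}g(p_j)$
holds at the ends of that step, and we show that it passes from any index to the
adjacent ones. Across a step satisfying (i) this is true because $g$ preserves
$\alpha$. Across a step satisfying (ii), the relation says at either end that
$g^{-1}g_j$ fixes the corresponding point, $p_{j-1}$ or $p_j$, modulo $\alpha$.
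By (b), if this is true at one end, then it is true at the other. So
$p'_j\wrel{\alpha}g(p_j)$ for all $j$. The first implication in (\ref{two})
follows at once, and the second follows by applying (b) to $g$ and $(p_0,p_n)$.

Suppose that $t(\wec a,\wec c)\wrel{\widehat\alpha}t(\wec a,\wec c')$. Then
$p'_0\wrel{\alpha}p'_n$ for every $f$, by (\ref{two}). Also
$t(\wec a',\wec c)\wrel{\theta}t(\wec a',\wec c')$, since $\lambda\leq\theta$.
So this pair lies in $\widehat\alpha$, which proves
$C(\beta,\lambda;\widehat\alpha)$.

Suppose instead that $t(\wec a,\wec c)\wrel{\widehat\alpha}t(\wec a',\wec c)$.
Then $p_n\wrel{\alpha}p'_n$ for every $f$, and
\[
t(\wec a,\wec c')\wrel{\theta}t(\wec a,\wec c)\wrel{\theta}
t(\wec a',\wec c)\wrel{\theta}t(\wec a',\wec c').
\]
So $t(\wec a,\wec c')\wrel{\widehat\alpha}t(\wec a',\wec c')$, which proves
$C(\lambda,\beta;\widehat\alpha)$.
\end{proof}

\begin{thm}\label{main}
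Let $k\geq 2$, and let $\m A$ be any algebra. Suppose that
\begin{itemize}
\item $\beta\in\Con(\m A)$ is $k$-supernilpotent and has $m<\infty$ classes, and
\item $\m A$ has finitely many $(m+k-1)$-ary term operations.
\end{itemize}
Let $q$ be an upper bound for the number of $(m+1)$-ary term operations of
$\m A$, and put $\ell(k,q)=\bigl((k+1)R(k,q)\bigr)^q$. Then the following hold.
\begin{enumerate}
\item For all $\delta\leq\theta$ in $\Con(\m A)$ there is a $\beta$-central
chain from $\delta$ to $\theta$ of length at most $\ell(k,q)$.
\item Every covering $\delta\prec\theta$ in $\Con(\m A)$ satisfies
$C(\beta,\theta;\delta)$ and $C(\theta,\beta;\delta)$.
\item $\beta$ is left and right nilpotent of class at most $\ell(k,q)$, and so
is $\beta/\delta$ for every $\delta\leq\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Items (2) and (3) follow from (1). To prove (1), let $E(\delta,\theta)$ be the
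set of idempotents $e\in T$ for which $\bar e$ does not collapse $\theta$ into
$\delta$. This set cannot grow when we pass to a subinterval. We show by
induction on $n$ that if $|E(\delta,\theta)|\leq n$, then there is a
$\beta$-central chain from $\delta$ to $\theta$ of length at most $L^n-1$. This
suffices, since $|E(\delta,\theta)|\leq q$ and $L\leq(k+1)R$.

If $E(\delta,\theta)$ is empty, then the identity map collapses $\theta$ into
$\delta$, so $\delta=\theta$. Otherwise choose $e\in E(\delta,\theta)$ minimal
in the usual order of idempotents, in which $\varepsilon\leq e$ means
$\varepsilon\in eTe$. Lemma~\ref{local} gives a chain
$\alpha_0\leq\cdots\leq\alpha_{L-1}$ on $U_e$. Put $\lambda_0=\delta$, and put
$\lambda_i=\widehat\alpha_{i-1}\vee\Cg^{\m A}(\alpha_i)$ for $1\leq i\leq L-1$.
By Lemma~\ref{lift},
\[
\delta=\lambda_0\leq\widehat\alpha_0\leq\lambda_1\leq\widehat\alpha_1\leq\cdots
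\leq\lambda_{L-1}\leq\widehat\alpha_{L-1}=\theta,
\]
and each of the $L-1$ steps $\widehat\alpha_{i-1}\leq\lambda_i$ is a
$\beta$-central chain of length one.

In each of the other $L$ steps, the congruences $\lambda_i$ and
$\widehat\alpha_i$ have the same restriction to $U_e$. So $\bar e$ collapses
$\widehat\alpha_i$ into $\lambda_i$, and
$E(\lambda_i,\widehat\alpha_i)\subseteq E(\delta,\theta)\setminus\{e\}$. By
induction each of these steps can be refined to a $\beta$-central chain of
length at most $L^{n-1}-1$. The total length is at most
$(L-1)+L(L^{n-1}-1)=L^n-1$.
\end{proof}

\begin{cor}\label{variety}
Let $k\geq 2$. If $\m A$ is $k$-supernilpotent and has finitely many $k$-ary
term operations, then every algebra in $\Var(\m A)$ is left and right nilpotent
of class at most $\ell(k,q)$, where $q$ is the number of binary term operations
of $\m A$. In particular, every supernilpotent algebra in a locally finite
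variety is left and right nilpotent.
\end{cor}

\begin{proof}
Every member of $\Var(\m A)$ is isomorphic to some $\m B/\delta$, where $\m B$
is a subalgebra of a power of $\m A$. Condition (\ref{S}) can be checked in each
coordinate, so $\m B$ is $k$-supernilpotent. In each arity, $\m B$ has no more
term operations than $\m A$. Apply Theorem~\ref{main}(3) to $\m B$ with
$\beta=1$ and $m=1$.
\end{proof}

We close the section with a complementary case, in which the number of classes
is unrestricted but their size is bounded. It reduces to the case of finite
algebras.

\begin{thm}\label{bounded}
If $\beta$ is a $k$-supernilpotent congruence of any algebra $\m A$, and every
$\beta$-class has at most $n<\infty$ elements, then $\beta$ is left and right
nilpotent, of class bounded in terms of $k$ and $n$.
\end{thm}

\begin{proof}
We may assume that $k\geq2$. For a $\beta$-class $X$, let $M_X$ be the set of
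$(k+1)$-dimensional $\beta$-matrices with entries in $X$. The number of
isomorphism types of the relational structures $(X;M_X)$ is bounded in terms of
$k$ and $n$. Choose classes $X_1,\ldots,X_r$ that represent these types, and let
$B$ be their union. Let $\varphi\colon A\to B$ map each $(X;M_X)$ isomorphically
onto its representative.

Put $\gamma=\beta|_B$ and $M=\bigcup_iM_{X_i}$. Let $\m B$ be the algebra on $B$
whose operations are all operations that preserve $\gamma$ and $M$. The relation
$M$ contains every function $\{0,1\}^{k+1}\to X_i$ that depends on at most one
coordinate, so it contains all $(k+1)$-dimensional $\gamma$-matrices of $\m B$.
Hence $\gamma$ is $k$-supernilpotent. By Theorem~\ref{main}(2), a maximal chain
$0=\gamma_0\prec\cdots\prec\gamma_l=\gamma$ is $\gamma$-central. Its length is
less than $|B|$.

Let $p$ be a polynomial of $\m A$, and let $Y$ be a product of $\beta$-classes
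in its domain. Define an operation $p'$ on $B$ by
$p'(\varphi(\wec y))=\varphi(p(\wec y))$ for $\wec y\in Y$, and let $p'$ be
constant outside $\varphi(Y)$. Since every member of $M$ lies within one
$\gamma$-class, $p'$ preserves $\gamma$ and $M$. So on each product of
$\beta$-classes, $\varphi$ carries $p$ to an operation of $\m B$. It follows
that the relations $\beta\cap\varphi^{-1}(\gamma_i)$ are congruences of $\m A$,
and that they form a $\beta$-central chain from $0$ to $\beta$.
\end{proof}

\section{Sharpness of the Hypotheses}\label{limits}

The first example shows that the arities in Theorem~\ref{main} and
Corollary~\ref{variety} are optimal.

\begin{ex}\label{arity}
\emph{For all $k\geq2$ and $m\geq1$ there is an algebra whose $(m+k-2)$-ary term
operations are projections, and which has a $k$-supernilpotent congruence
$\beta$ with $m$ classes and a congruence $\delta\leq\beta$ such that
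$\beta/\delta$ is neither left nor right nilpotent.}

Let $d=m+k-1$ and $A=\{1,\ldots,d\}\times\{0,1,2,\ldots\}$. Define
\[
f\bigl((p_0,n_0),\ldots,(p_d,n_d)\bigr)=
\begin{cases}
(p_0,n_0+1)&\textrm{if $p_i=i$ for $i=1,\ldots,d$,}\\
(p_0,n_0)&\textrm{otherwise.}
\end{cases}
\]
The first coordinate of the value of a term is that of its leftmost variable. So
in a term with $d-1$ variables the first case never occurs, and the term
operation is a projection.

Let the classes of $\beta$ be $\{(p,n):p\leq k\}$ and the sets $\{(p,n):p=i\}$
for $k<i\leq d$. The second coordinate of the value of a term is that of its
leftmost variable plus a sum of products $\chi_1\cdots\chi_d$, where
$\chi_i\in\{0,1\}$ records whether a certain variable has first coordinate $i$.
On a $\beta$-matrix $F$, each $\chi_i$ depends on at most one coordinate of
$\sigma$, and $\chi_i$ is constant if $i>k$. Thus both coordinates of
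$F(\sigma)$ are polynomials of degree at most $k$ in $\sigma$. In dimension
$k+1$ the alternating sum of the entries of $F$ therefore vanishes in
$\mathbb Z^2$, which implies (\ref{S}).

Let $\delta$ identify $(p,n)$ with $(p,n')$ whenever $n,n'>0$. This is a
congruence. The map $g(p,n)=(p,n+1)$ is a $\beta$-twin of the identity, as one
sees by changing $p_1$ from $1$ to $2$. In $\m A/\delta$ let $u$ and $v$ be the
classes of $(1,0)$ and $(1,1)$, so that $g(u)=g(v)=v$. If a congruence $\theta$
contains $(u,v)$, then $g(u)=g(v)$ forces $(u,v)\in[\beta/\delta,\theta]$, and
$g(v)=v$ forces $(g(u),u)=(v,u)\in[\theta,\beta/\delta]$. So neither central
series reaches $0$.
\end{ex}

The next two examples are built from the algebra of Moore and Moorhead
\cite[Section~4]{MM}. They proved that there is a $2$-supernilpotent algebra
$\m C=(C;t)$, with $t$ binary, which has pairwise distinct elements $r^n_i$
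$(i,n\geq0)$ satisfying
\begin{equation}\label{mm}
\begin{gathered}
t(r^n_{4i},r^n_{4i})=t(r^n_{4i},r^n_{4i+2}),\\
t(r^n_{4i+2},r^n_{4i})=r^{n+1}_i,\qquad
t(r^n_{4i+2},r^n_{4i+2})=r^{n+1}_{i+1}.
\end{gathered}
\end{equation}
We unfold $\m C$ into finite layers. Put
\[
X_0=\{r^0_0,r^0_1\},\qquad X_{j+1}=t(X_j,X_j)\cup\{r^0_i:i\leq4^{j+1}\}.
\]
Write $\beta^{(0)}=\beta$ and $\beta^{(n+1)}=[\beta^{(n)},\beta^{(n)}]$ for the
derived series. If $\beta$ is left or right nilpotent of class at most $n$, then
$\beta^{(n)}=0$. We will use the following observation.
\begin{enumerate}
\item[$(*)$] Let $n\leq j$. Suppose that an algebra contains copies of
$X_j,\ldots,X_{j+n}$, and that for $j\leq l<j+n$ it has a polynomial inducing
$t\colon X_l\times X_l\to X_{l+1}$ on these copies. If the copy of $X_j$ lies in
one class of a congruence $\beta$, then $\beta^{(n)}\neq0$.
\end{enumerate}
Indeed, (\ref{mm}) shows by induction on $s\leq n$ that the elements $r^s_i$
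with $i\leq4^{j-s}$ belong to $X_{j+s}$, and that their copies in that layer lie
in one class of $\beta^{(s)}$.

\begin{ex}\label{unbounded}
\emph{There is a locally finite $2$-supernilpotent algebra that is not solvable,
and whose finite subalgebras have unbounded derived length.} In particular, the
bound in Theorem~\ref{main} cannot be made independent of $q$, even for finite
algebras.

Choose $c_0\in X_0$ and put $c_{j+1}=t(c_j,c_j)$. Let $A$ be the disjoint union
of the sets $X_j$, with the points $c_j\in X_j$ identified to a single point
$0$. Let $\iota_j\colon X_j\to A$ be the natural injection. Let
$\pi_j\colon A\to X_j$ invert $\iota_j$ on its image and have value $c_j$
elsewhere. For each $j$ that is not a square, give $\m A$ the operation
\[
t_j(x,y)=\iota_{j+1}\bigl(t(\pi_j(x),\pi_j(y))\bigr).
\]
Each $\pi_j\iota_l$ is an identity map or a constant. So every term operation
other than a projection has the form
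$\iota_l\bigl(p(\pi_{j_1}(x_{i_1}),\ldots,\pi_{j_s}(x_{i_s}))\bigr)$ with
$p\in\Pol(\m C)$. The matrices it produces are injective images of matrices of
$\m C$. Hence $\m A$ is $2$-supernilpotent.

If $l$ is a square, then $\bigcup_{j\leq l}\iota_j(X_j)$ is a finite
subuniverse, since the operations $t_j$ with $j>l$ are constantly $0$ on it.
Thus $\m A$ is locally finite. For each $n$, observation $(*)$ with $j=n^2+1$
shows that $1^{(n)}\neq0$, both in $\m A$ and in the finite subalgebra with
$l=(n+1)^2$.
\end{ex}

\begin{ex}\label{index}
\emph{Some finitely generated variety contains an algebra with a
$2$-supernilpotent congruence that has finite classes and is not solvable.} So
neither the finiteness of the index in Theorem~\ref{main} nor the uniform bound
in Theorem~\ref{bounded} can be omitted.

Let $B$ be the disjoint union of the sets $X_j$, together with new elements
$\bot,p_0,p_1,\ldots$. Define $f(p_j,x,y)=t(x,y)\in X_{j+1}$ for $x,y\in X_j$,
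and let $f$ have value $\bot$ in all other cases. Let $\beta$ be the congruence
of $\m B=(B;f)$ whose nontrivial classes are the $X_j$. On a product of
$\beta$-classes, a term operation of $\m B$ is constant, or it maps into one
layer and agrees there with a term operation of $\m C$. Therefore $\beta$ is
$2$-supernilpotent. By $(*)$ it is not solvable.

Let $D=\{\bot,0,1\}\cup\Sigma$, where $\Sigma$ is the set of partial binary
operations on $\{0,1\}$. Put $f(g,x,y)=g(x,y)$ if $g\in\Sigma$ and $g(x,y)$ is
defined, and let $f$ have value $\bot$ otherwise. We show that
$\m B\in\Var(\m D)$. Let $s\approx s'$ be an identity of $\m D$, and let $\nu$
be an assignment in $\m B$ under which one side, say $s$, has a value other than
$\bot$. It suffices to show that $s$ and $s'$ are the same term. This is clear
if one of them is a variable, since $f$ takes no values in $\Sigma$. So assume
that neither is a variable. Then $\nu(s)\in X_n$ for some $n$.

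For $l\geq0$ define $\varphi_l\colon B\to D$ as follows. Put $\epsilon_l=1$, and
$\epsilon_j=0$ for $j\neq l$. Send $\bot$ to $\bot$, send all of $X_j$ to
$\epsilon_j$, and send $p_j$ to the partial operation that is defined only at
$(\epsilon_j,\epsilon_j)$ and has value $\epsilon_{j+1}$ there. Each $\varphi_l$
respects all values of $f$ other than $\bot$, and each equation
$f(b_1,b_2,b_3)=\bot$ is respected by some $\varphi_l$. (If $b_1=p_j$, take
$l=j$; otherwise any $l$ will do.) Suppose that $\nu(s')=\bot$. By considering a
minimal subterm with value $\bot$, we find an $l$ such that $s'$ has value
$\bot$ under the assignment $\varphi_l\nu$, while $s$ does not. This is
impossible. So $\nu(s')$ lies in some layer, and $\varphi_n$ shows that this
layer is $X_n$.

Say that a term $u$ has \emph{level} $j$ if $\nu(u)\in X_j$. Such a term is
either a variable $z$, or has the form $f(z,u_1,u_2)$, where $z$ is a variable
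with $\nu(z)=p_{j-1}$ and $u_1,u_2$ have level $j-1$. In both cases call $z$ its
\emph{head}. Consider the assignments in $\m D$ that give total operations to
the variables with $\nu$-value in $\{p_0,p_1,\ldots\}$, and give $0$ or $1$ to
the others. We claim that they separate any two distinct terms of the same
level. If the heads differ, give one head the value $0$ and the other the value
$1$, using constant operations where appropriate. If the heads agree, then the
terms are $f(z,u_1,u_2)$ and $f(z,u_1',u_2')$, with $u_i\neq u_i'$ for some $i$.
Separate $u_i$ from $u_i'$ by induction on the level, and assign the $i$th
projection to $z$, which does not occur in $u_i$ or $u_i'$. This proves the
claim, and hence $s=s'$.
\end{ex}

For finite algebras, \cite[Theorem~2.7]{KS} derives nilpotence from the absence
of snags alone. That implication does not extend to our setting.

\begin{ex}\label{nosnags}
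\emph{Some algebra in a locally finite variety has no $2$-dimensional snags and
is not left nilpotent.}

Let $P$ be an infinite set, and let $V$ be the group of finite subsets of $P$
under symmetric difference. On $P\times V\times\{0,1\}$ define
\[
(p,v,i)\cdot(p',v',i')=(p,\;v+\{p'\},\;j),
\]
where $j=1$ exactly when $i=1$ and $p'\notin v$. Every term operation is a
left-bracketed product $x_0x_1\cdots x_n$ of variables. At $x_l=(p_l,v_l,i_l)$
its value is $(p_0,v,j)$, where $v=v_0+\{p_1\}+\cdots+\{p_n\}$, and $j=1$
exactly when $i_0=1$ and $|v|=|v_0|+n$. If a variable occurs at least four times
among $x_1,\ldots,x_n$, then two of its occurrences can be deleted. So the
variety is locally finite.

Suppose that three entries of a $2$-dimensional matrix are equal. The coordinate
$v$ is a sum of functions that each depend on one choice, so it is constant. The
other two coordinates are then determined by the value of $x_0$. They depend on
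only one choice, so they are constant too.

Finally, let $v\neq\emptyset$. Right multiplication by an element with $p'\in v$
identifies $(p,v,0)$ and $(p,v,1)$. If $p'\notin v$, it carries this pair to the
corresponding pair for $v\cup\{p'\}$. So if $\theta$ contains a pair of this
kind, then so does $[1,\theta]$.
\end{ex}

The last example shows that Corollary~\ref{variety} applies to algebras that are
not themselves supernilpotent, even when $\m A$ is finite.

\begin{ex}
\emph{The variety generated by a finite abelian algebra can have a member that
is not supernilpotent.}

On $\mathbb Z_2^2$ take the operations $(x_1,x_2)\oplus(y_1,y_2)=(x_1+y_1,0)$
and $g(x_1,x_2)=(0,x_1)$. They are linear, so the algebra is abelian. An
infinite power has universe $V\times V$, where $V$ is a vector space with
independent vectors $b_1,b_2,\ldots$. Both operations depend only on first
coordinates, so we may collapse $\{0\}\times(V\setminus\{0\})$ to a point. In
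the quotient, the term $g(z_1\oplus\cdots\oplus z_n)$ with the choices
$z_i\in\{(0,0),(b_i,0)\}$ witnesses an $n$-dimensional snag for every $n$.
\end{ex}

Two points remain open. We do not claim that the bound $\ell(k,q)$ is close to
optimal. Also, nilpotence fails in Example~\ref{arity} in a quotient. We do not
know whether a supernilpotent algebra with finitely many \emph{binary} term
operations must itself be nilpotent; by Corollary~\ref{variety} this is so for
$2$-supernilpotent algebras.

\end{document}
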